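\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\e}{\varepsilon}

\title[Large deviations with random conductances]{Large deviations of one dimensional subdiffusive exclusion processes with random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faggionato, Jara and Landim showed that the density of the exclusion process on $\ZZ$ with $\alpha$-stable resistances, $0<\alpha<1$, converges in probability to the solution of $\partial_t\rho=\frac d{du}\frac d{dW}\rho$, where $W$ is a stable subordinator. We strengthen this law of large numbers to a full quenched large deviation principle for the density and the current, from any measurable initial profile. The rate function is explicit: each of the densely many jumps of $W$ contributes a Poissonian cost. The theorem holds for general strictly increasing $W$, and so covers ergodic resistances with finite mean and slow bonds as well. For the simple exclusion dynamics, it solves a problem raised by Franco and Neumann.

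\smallskip
\noindent{\em MSC-class:} Primary 60K35, 60K37. Secondary 60F10.
\end{abstract}

\maketitle

\section{Introduction}

Attach a conductance $\xi_x>0$ to each bond $\{x,x+1\}$ of $\ZZ$, place at most one particle on each site, and exchange the contents of $x$ and $x+1$ at rate $\xi_x$. When the conductances are ergodic and $\gamma=E[\xi_0^{-1}]$ is finite, the density follows the heat equation $\partial_t\rho=\gamma^{-1}\partial_u^2\rho$ on the diffusive scale \cite{F,JL}.

When the resistances $\xi_x^{-1}$ are i.i.d.\ and $\alpha$-stable, $0<\alpha<1$, the disorder does not average out, and the relevant time scale is $N^{1+1/\alpha}$. The accelerated dynamics can be built from a two-sided stable subordinator $W$, by giving the bond $\{x-1,x\}$ the rate $N/w_x$ with
\begin{equation}\label{array}
w_x=W(x/N)-W((x-1)/N).
\end{equation}
The main theorem of Faggionato, Jara and Landim \cite[Theorem 2.5]{FJL} asserts that, for almost every $W$ and for continuous initial profiles vanishing at infinity, the empirical measure converges in probability to the solution of
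\begin{equation}\label{hydro}
\partial_t\rho=\frac d{du}\frac d{dW}\rho .
\end{equation}
Franco and Landim \cite{FL} extended this to arbitrary strictly increasing $W$ on the torus, and to a family of gradient dynamics. Later work includes hydrodynamic limits in higher dimension \cite{V,CFS} and equilibrium fluctuations \cite{FSV}.

For constant conductances one also knows the exact exponential cost of departing from the hydrodynamic limit. See \cite{KOV} for the density, \cite{BDGJL} for the current, and \cite{SV} for the current and a tagged particle on $\ZZ$. For singular $W$, the closest result we know is that of Franco and Neumann \cite{FN}. They consider one slow bond on the torus, so that $dW$ is Lebesgue measure plus one atom. They prove an upper bound and, assuming uniqueness for a perturbed equation, a lower bound restricted to smooth paths. They single out the model of \cite{FL}, where slow bonds may be dense, as an open problem. A full principle is known when the slow bonds connect the system to reservoirs \cite{FGLN}. In that case the density on one side of each slow bond is fixed and the rate function is convex.

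We prove here matching upper and lower bounds for general $W$. If $W$ is the stable subordinator, the cost of a density $\rho$ with current $j$ is
\begin{equation}\label{poisson}
\sum_{u:\,w(u)>0}\int_0^T\sup_{z\in\RR}\Big\{jz-\frac{\rho_-(1-\rho_+)}{w}(e^z-1)-\frac{\rho_+(1-\rho_-)}{w}(e^{-z}-1)\Big\}dt,
\end{equation}
where $w=W(u)-W(u-)$ and $\rho_\pm=\rho(t,u\pm)$. Each jump of $W$ thus acts as two opposite Poisson streams. The usual quadratic cost appears only on the continuous part of $dW$. The result implies the hydrodynamic limit, with exponential bounds and for all measurable profiles. It also holds on the torus (Section \ref{torus}). We do not treat the gradient dynamics with speed change of \cite{FL}.

The exponential martingales and the use of the Feynman--Kac formula come from \cite{KOV}, and the contribution of a single jump to \eqref{poisson} appears in \cite{FN}. We work with relative entropies as in \cite{DE,M}, and build an energy condition into the rate function as in \cite{BLM}. The main obstacle is the lower bound. The mobility $\rho_-(1-\rho_+)$ is not concave, and profiles cannot be smoothed in space because they jump on a dense set. We rely instead on $L^1$ stability of the perturbed equation, a route taken for zero range processes in \cite{FG,FGH}. The flux through a jump of $W$ is monotone, as in the schemes of \cite{CM}, and Lemma \ref{stab} shows that the error made at each jump is controlled by the cost of that jump. Densities close to $0$ or $1$ are handled microscopically, by running the same perturbed clocks from two nearby configurations.

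\section{Notation and results}

\subsection{The model}
Throughout, $T>0$ is fixed and $W:\RR\to\RR$ is c\`adl\`ag and strictly increasing, with $W(\pm\infty)=\pm\infty$. Put $w(u)=W(u)-W(u-)$. For each $N\ge1$ we are given resistances $w_x=w_x^N>0$, $x\in\ZZ$, such that:
\begin{itemize}
\item[(H0)] for each $N$, $w_x$ does not tend to $0$ as $x\to+\infty$, nor as $x\to-\infty$;
\item[(H1)] the measures $dW_N=\sum_xw_x\delta_{x/N}$ converge vaguely to $dW$;
\item[(H2)] if $w(u)>0$, there are integers $x_N$ with $x_N/N\to u$ and $w_{x_N}\to w(u)$.
\end{itemize}
The array \eqref{array} always satisfies (H1) and (H2), with $x_N=\lceil uN\rceil$. It satisfies (H0) for almost every path of the stable subordinator, and whenever $dW$ is periodic. For ergodic conductances with $\gamma<\infty$, the ergodic theorem gives the hypotheses almost surely, with $w_x=1/(N\xi_{x-1})$ and $W(u)=\gamma u$. Condition (H2) says that each jump of $W$ comes from a single bond. The computations of \cite{SJSS} indicate that a cluster of slow bonds has a different cost.

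Call $\{x-1,x\}$ the bond $x$, and give it a Poisson clock of rate $N/w_x$. Let $\PP_N$ be the law of these independent clocks and $\EE_N$ its expectation. When the clock $x$ rings, the configuration $\eta\in\{0,1\}^\ZZ$ becomes $\sigma^x\eta$, in which $\eta(x-1)$ and $\eta(x)$ are swapped. By (H0), infinitely many clocks on each half-line stay silent during $[0,T]$. The processes $\eta_t$ from all initial configurations are therefore defined at once.

Let $J_t(x)$ be the net number of particles which cross the bond $x$ to the right during $[0,t]$. Density and current are both encoded in the height function
\[
h^N_t(u)=\int_0^u\rho^N_t(v)\,dv-\frac{J_t(0)}N,\qquad\rho^N_t(v)=\eta_t(\lfloor Nv\rfloor),
\]
which satisfies $h^N_t(x/N)-h^N_0(x/N)=-J_t(x)/N$. Let $\mc H$ be the set of nondecreasing $1$-Lipschitz functions on $\RR$, with locally uniform convergence. Let $\mc D$ be the set of paths in $D([0,T],\mc H)$ with $h_0(0)=0$, with the Skorohod topology. Configurations $\eta^N$ are \emph{associated} to a measurable profile $\rho_0:\RR\to[0,1]$ if $h^N_0(u)\to\int_0^u\rho_0$ for all $u$. This is vague convergence of the empirical measures.

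\subsection{The rate function}
Write $\m$ for the measure $dt\,dW$ on $[0,T]\times\RR$, and set
\[
\Phi_w(z)=\frac{e^{wz}-1-wz}{w^2},\qquad\Phi_0(z)=\frac{z^2}2,\qquad\n(g)=\frac{g^2}{1+w|g|}.
\]
In macroscopic formulas $w$ always stands for $w(u)$. A continuous path $h\in\mc D$, with density $\rho=\partial_uh$, is \emph{regular} if there are Borel functions $j$ and $D\rho$ such that:
\begin{itemize}
\item $(D\rho)^2+\n(j)$ is $\m$-integrable on compact sets;
\item for a.e.\ $t$, the distributional derivative of $\rho_t$ is the measure $D\rho_t\,dW$;
\item for each $t$, $h_t=h_0-\int_0^tj_s\,ds$ holds $dW$-a.e.
\end{itemize}
Thus $D=d/dW$. For a regular path the limits $\rho_\pm=\rho_t(u\pm)$ exist for a.e.\ $t$ and all $u$. Define
\begin{gather*}
p=\rho_-(1-\rho_+),\qquad q=\rho_+(1-\rho_-),\qquad g=j+D\rho,\\
\Gamma(\rho,z)=p\,\Phi_w(z)+q\,\Phi_w(-z),\qquad\mc L(\rho,g)=\sup_{z\in\RR}\{gz-\Gamma(\rho,z)\}.
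\end{gather*}
The rate function is
\[
I(h)=\int\mc L(\rho,g)\,d\m\quad\text{if $h$ is regular},\qquad I(h)=\infty\quad\text{otherwise}.
\]
Where $w=0$, we have $\mc L=(j+D\rho)^2/(4\rho(1-\rho))$. At a jump, $wD\rho=q-p$, and $w\mc L$ is the supremum in \eqref{poisson}. Let $I(h|\rho_0)=I(h)$ if $\partial_uh_0=\rho_0$ a.e., and $I(h|\rho_0)=\infty$ otherwise.

\subsection{Quenched large deviations}

\begin{theorem}\label{main}
Assume {\rm(H0)--(H2)}. The level sets of $I$ are compact. If $\eta^N$ is associated to a measurable profile $\rho_0:\RR\to[0,1]$, then for every closed $\mc C\subset\mc D$ and every open $\mc O\subset\mc D$,
\begin{align*}
\limsup_{N\to\infty}\frac1N\log\PP_N[h^N\in\mc C]&\le-\inf_{h\in\mc C}I(h|\rho_0),\\
\liminf_{N\to\infty}\frac1N\log\PP_N[h^N\in\mc O]&\ge-\inf_{h\in\mc O}I(h|\rho_0).
\end{align*}
\end{theorem}

By contraction, the empirical measure and the current $J_T(0)/N$ satisfy large deviation principles. Write $\PP_{\mu_N}$ for the law of the process with initial distribution $\mu_N$.

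\begin{corollary}\label{lln}
The function $I(\cdot|\rho_0)$ has a unique zero $\bar h$. It is the unique regular path with initial density $\rho_0$ and $j=-D\rho$, which is the integrated form of \eqref{hydro}. Given $K,\e>0$, there are $c>0$ and a neighborhood $U$ of $\bar h_0$ such that, for $N$ large and every $\mu_N$,
\[
\PP_{\mu_N}\Big[\sup_{t\le T,\,|u|\le K}|h^N_t(u)-\bar h_t(u)|\ge\e\Big]\le\mu_N[h^N_0\notin U]+e^{-cN}.
\]
\end{corollary}

The hypothesis on $\mu_N$ in \cite[Theorem 2.5]{FJL} says that $\mu_N[h^N_0\notin U]\to0$ for every $U$, so the corollary contains the convergence proved there. For a tagged particle we obtain the following.

\begin{corollary}\label{tag}
Let $\eta^N$ be associated to $\rho_0$, with $\eta^N(0)=1$, and let $X^N_t$ be the position of the particle which starts at $0$. If $\bar h_t(a)<0<\bar h_t(b)$, there is $c>0$ such that $\PP_N[X^N_t/N\notin(a,b)]\le e^{-cN}$ for $N$ large.
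\end{corollary}

\subsection{Random initial states and environments}

\begin{corollary}\label{init}
If under $\mu_N$ the initial height satisfies a large deviation principle with speed $N$ and rate function $I_{\rm in}$, then under $\PP_{\mu_N}$ the path $h^N$ satisfies one with rate function $I_{\rm in}(h_0)+I(h)$.
\end{corollary}

Finally, let $\xi_x^{-1}$ be i.i.d.\ in the domain of attraction of an $\alpha$-stable law, $0<\alpha<1$. Choose $b_N$ so that $b_N^{-1}\sum_{x=1}^N\xi_x^{-1}$ converges in law to $W(1)$, with $W$ the stable subordinator. Write $\EE^\xi_N$ for the expectation with conductances $\xi$ and time speeded up by $Nb_N$, and $I_W$ for $I$.

\begin{corollary}\label{iid}
If $\eta^N$ is associated to $\rho_0$ and $\varphi:\mc D\to\RR$ is bounded and continuous, then the function of the environment $-N^{-1}\log\EE^\xi_N[e^{-N\varphi(h^N)}]$ converges in law to $\inf_h\{\varphi(h)+I_W(h|\rho_0)\}$.
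\end{corollary}

\section{Paths of finite cost}

This section is deterministic. A \emph{test field} is a function $E\in C_c^\infty([0,T]\times\RR)$; it need not vanish at $t=0,T$. We write $\mc N(g)=\int\n(g)\,d\m$.

\subsection{Elementary bounds}
The function $\n$ is even and convex, and $\n(2g)\le4\n(g)$. Also $|g|=|g|/(1+w|g|)+w\n(g)$. Hence
\begin{equation}\label{young}
\n(g+g')\le2\n(g)+2\n(g'),\qquad|fg|\le|f|\sqrt{\n(g)}+w|f|\,\n(g).
\end{equation}
Since $p+q\le1$, we have $\Gamma(\rho,z)\le\Phi_w(|z|)\le z^2e^{w|z|}/2$. Therefore
\begin{equation}\label{coerc}
\mc L(\rho,g)\ge gz-\Phi_w(|z|)\ge\n(g)/4\qquad\text{for }z=\frac g{2(1+w|g|)}.
\end{equation}
Let $B(\rho,z)=\partial_z\Gamma(\rho,z)$ and $\Psi(z)=z\Phi_w'(z)-\Phi_w(z)\ge0$. Let $\Lambda(z)=z\sinh(wz)/w$, which equals $z^2$ if $w=0$. From $0\le2(\cosh s-1)\le s\sinh s$ we get
\begin{equation}\label{cost}
\mc L(\rho,B(\rho,z))=p\Psi(z)+q\Psi(-z),\qquad\Lambda(z)\le\Psi(z)+\Psi(-z)\le2\Lambda(z).
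\end{equation}
Together with \eqref{coerc}, this gives
\begin{equation}\label{nB}
\n(B(\rho,z))\le8\Lambda(z).
\end{equation}

For integers $1\le K<L$, let $\theta$ be the c\`adl\`ag cutoff which vanishes on $(-\infty,-L]$ and has
\[
D\theta=\frac{\mathbf 1_{(-L,-K]}}{W(-K)-W(-L)}-\frac{\mathbf 1_{(K,L]}}{W(L)-W(K)}.
\]
It takes values in $[0,1]$, equals $1$ on $[-K,K]$ and vanishes on $[L,\infty)$. Let $r$ be the sum of the reciprocals of the two denominators, so that $r\to0$ as $L\to\infty$. Then
\begin{equation}\label{cut}
w|D\theta|\le1,\qquad\int(D\theta)^2dW=r,\qquad\Big|\int D\theta\,Df\,dW\Big|\le r\quad\text{if }0\le f\le1.
\end{equation}

Let $\beta$ be smooth and convex, and let $\delta$ be a function with $d\delta=D\delta\,dW$. Put $\mu=\int_0^1\beta'(\delta_-+s(\delta_+-\delta_-))\,ds$. There is $\tilde\theta$ between $\theta_-$ and $\theta_+$ such that
\begin{equation}\label{prod}
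D(\beta(\delta))=\mu D\delta,\qquad D(\theta\beta'(\delta))=\tilde\theta\,D(\beta'(\delta))+\mu D\theta.
\end{equation}
Off the jumps of $W$ these are the usual rules of calculus. At a jump, write $\mu=(1-s)\beta'(\delta_-)+s\beta'(\delta_+)$ with $s\in[0,1]$, and take $\tilde\theta=s\theta_-+(1-s)\theta_+$.

\subsection{Energy and regularity}
For a function $f$ of time, set $f^\tau_t=\tau^{-1}\int_{t-\tau}^tf_s\,ds$.

\begin{lemma}\label{chain}
Let $f$ be a regular path or the difference of two, with density $\delta=\partial_uf$ and current $v$. For a.e.\ $s<t$,
\[
\int\theta\,\{\beta(\delta_t)-\beta(\delta_s)\}\,du=\int_{[s,t]\times\RR}D(\theta\beta'(\delta))\,v\,d\m .
\]
If $f_0=0$, the identity holds for $s=0$ and a.e.\ $t$.
\end{lemma}

\begin{proof}
Take $\tau<s$ or, if $f_0=0$, extend $f$ by $0$ to negative times. The function $v^\tau_t$ agrees $dW$-a.e.\ with the Lipschitz function $(f_{t-\tau}-f_t)/\tau$, whose space derivative is $-\partial_t\delta^\tau$. An integration by parts gives the identity for $(\delta^\tau,v^\tau)$.

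Let $\tau\to0$. By Lebesgue differentiation, $\delta^\tau_t\to\delta_t$ in $L^1_{\rm loc}(du)$ for a.e.\ $t$, and $\delta^\tau_\pm$, $D\delta^\tau$, $v^\tau$ converge $\m$-a.e. Since $wD(\theta\beta'(\delta^\tau))$ is bounded, \eqref{young} and Jensen's inequality bound the integrand on the right by $C\{1+((D\delta)^2)^\tau+(\n(v))^\tau\}\mathbf 1_{|u|\le L}$. This bound converges in $L^1(\m)$, so we may pass to the limit.
\end{proof}

\begin{lemma}\label{energy}
Every regular path satisfies $\int_{|u|<K}(D\rho)^2d\m\le C(1+\mc N(g))$, where $C$ depends only on $K$, $T$ and $W$.
\end{lemma}

\begin{proof}
Use Lemma \ref{chain} with $\beta(s)=s^2/2$, $L=K+1$ and $v=g-D\rho$. By \eqref{prod} and \eqref{cut},
\[
\int\tilde\theta(D\rho)^2d\m\le L+Tr+\int\big(\tilde\theta|D\rho|+|D\theta|\big)|g|\,d\m .
\]
Both $f=D\rho$ and $f=D\theta$ satisfy $w|f|\le1$, so $|fg|\le\frac12f^2+\frac32\n(g)$ by \eqref{young}. The left side is finite and absorbs the term in $(D\rho)^2$.
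\end{proof}

For a continuous path $h$ and a test field $E$, let
\[
\ell_E(h)=\int\partial_tE\,h\,d\m-\int(E_Th_T-E_0h_0)\,dW-\int_0^T\!\!\int\rho\,\partial_uE\,du\,dt,
\]
and set $I_0(h)=\sup_E\{\ell_E(h)-\int\Phi_w(|E|)\,d\m\}$. If $h$ is regular, put $\mc J_E(h)=\ell_E(h)-\int\Gamma(\rho,E)\,d\m$.

\begin{lemma}\label{reg}
{\rm(i)} If $h$ is regular, then $\ell_E(h)=\int gE\,d\m$ and $I(h)=\sup_E\mc J_E(h)$.

{\rm(ii)} If $h$ is continuous and $I_0(h)<\infty$, then $h$ is regular.
\end{lemma}

Both suprema may be restricted to one countable family of test fields, dense in $C^1$ among the fields supported in each strip $|u|\le K$. As $I\ge I_0$, the lemma also shows that $I$ is Borel.

\begin{proof}
(i) The first identity is an integration by parts. By dominated convergence, the supremum is unchanged if $E$ ranges over bounded Borel functions with compact support. Enumerate the rationals, starting with $0$. On $|u|\le k$ let $E$ maximize $gz-\Gamma(\rho,z)$ among the first $k$ of them, and let $E=0$ elsewhere. Then $\int\{gE-\Gamma(\rho,E)\}d\m$ increases to $I(h)$.

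(ii) For all $\lambda>0$,
\begin{equation}\label{riesz}
\lambda|\ell_E(h)|\le I_0(h)+\int\Phi_w(\lambda|E|)\,d\m .
\end{equation}
Taking $\lambda=1/\|E\|_\infty$ shows that $E\mapsto\ell_E(h)$ is a signed Radon measure. So \eqref{riesz} extends to bounded Borel $E$ with compact support. Letting $\lambda\to\infty$, we see that this measure vanishes on $\m$-null sets. Call $g$ its density. Insert in \eqref{riesz} the field $z$ of \eqref{coerc}, cut off to $\{|g|\le k,|u|\le k\}$, and let $k\to\infty$. This gives $\mc N(g)\le4I_0(h)$.

Let $E$ approach $\mathbf 1_{[s,t]}G(u)$ with $G\in C_c^\infty(\RR)$. Since $h$ is continuous,
\begin{equation}\label{weak}
\int G\,(h_s-h_t)\,dW-\int_s^t\!\!\int G'\rho\,du\,dt'=\int_{[s,t]\times\RR}Gg\,d\m .
\end{equation}
On $[\tau,T]$ the path $h^\tau$ has the locally bounded current $v=(h_{t-\tau}-h_t)/\tau$, and \eqref{weak} says that $D\rho^\tau=g^\tau-v$. As $w|D\rho^\tau|\le1$, we have $(D\rho^\tau)^2\le2\n(D\rho^\tau)$, which is locally integrable. So $h^\tau$ is regular on $[\tau,T]$. Moreover $\mc N(g^\tau)\le\mc N(g)$ by Jensen's inequality.

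By Lemma \ref{energy}, $D\rho^\tau\mathbf 1_{t\ge\tau}$ is bounded in $L^2_{\rm loc}(\m)$. Any weak limit $f$ as $\tau\to0$ satisfies $d\rho_t=f_t\,dW$ for a.e.\ $t$. By \eqref{weak}, $h$ is regular with $D\rho=f$ and $j=g-f$.
\end{proof}

\subsection{Stability}
We say that $h$ is \emph{driven by} a Borel function $E$ if it is regular and $g=B(\rho,E)$ holds $\m$-a.e.

\begin{lemma}\label{stab}
Suppose that $E^k\to E$ $\m$-a.e.\ and $\Lambda(E^k)\to\Lambda(E)$ in $L^1(\m)$. Let $h^k$ and $h$ be driven by $E^k$ and $E$, with $h^k_0=h_0$. Then $h^k\to h$ locally uniformly and $I(h^k)\to I(h)$. In particular, if $\Lambda(E)\in L^1(\m)$, at most one path with a given initial value is driven by $E$.
\end{lemma}

\begin{proof}
Let $\delta=\rho^k-\rho$. The difference of the currents is $v=-D\delta+b+a$, where
\[
b=B(\rho^k,E)-B(\rho,E),\qquad a=B(\rho^k,E^k)-B(\rho^k,E).
\]
By \eqref{young} and \eqref{nB}, $\n(b)\le32\Lambda(E)$ and $\n(a)\le16\Lambda(E^k)+16\Lambda(E)$. As $a\to0$ a.e., it follows that $\mc N(a)\to0$. By \eqref{nB} and Lemma \ref{energy}, $D\delta$ is bounded in $L^2_{\rm loc}(\m)$, uniformly in $k$.

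Fix $\kappa>0$ and take $\beta(s)=\sqrt{s^2+\kappa^2}-\kappa$, so that $|\beta'|\le1$ and $\beta''(s)\le\kappa/s^2$. The key estimate is
\begin{equation}\label{key}
D(\beta'(\delta))\,(b-D\delta)\le4\kappa\,\Lambda(E).
\end{equation}
If $w=0$, then $B=2\rho(1-\rho)E$ and $|b|\le2|E\delta|$. The left side is at most $\beta''(\delta)b^2/4\le\kappa E^2$.

If $w>0$, put $F=wE$. The flux
\[
w\{B(\rho,E)-D\rho\}=\rho_-(1-\rho_+)e^F-\rho_+(1-\rho_-)e^{-F}
\]
has derivatives in $\rho_-$ and in $-\rho_+$ which are convex combinations of $e^F$ and $e^{-F}$. So $w^2$ times the left side of \eqref{key} equals
\[
\{\beta'(\delta_+)-\beta'(\delta_-)\}\,\{A_-\delta_--A_+\delta_+\}\qquad\text{with }A_\pm\in[e^{-|F|},e^{|F|}].
\]
This is nonpositive if $\delta_-\delta_+\le0$. It is unchanged if we replace $\delta$ by $-\delta$, or exchange the labels $+$ and $-$. We may thus assume $0<\delta_-<\delta_+$ and $A_-\delta_->A_+\delta_+$. Then $\delta_-/\delta_+>e^{-2|F|}$, and the first factor is at most $\kappa(1/\delta_--1/\delta_+)\le2\kappa|F|/\delta_-$. The second is at most $(A_--A_+)\delta_-\le2\delta_-\sinh|F|$. This proves \eqref{key}.

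By \eqref{prod},
\[
D(\theta\beta'(\delta))\,v=\tilde\theta\,D(\beta'(\delta))(b-D\delta)-D\theta\,D(\beta(\delta))+\mu\,D\theta\,b+D(\theta\beta'(\delta))\,a .
\]
Bound the first term by \eqref{key}, the second by \eqref{cut}, and the last two by \eqref{young}. The integral of the last one tends to $0$ as $k\to\infty$, because $D(\theta\beta'(\delta))$ is bounded in $L^2(\m)$ and $w|D(\theta\beta'(\delta))|\le2$. Let $\Lambda_1=\int\Lambda(E)\,d\m$. Since $|s|\le\beta(s)+\kappa$, Lemma \ref{chain} gives
\begin{multline*}
\limsup_{k\to\infty}\frac1T\int_0^T\!\!\int_{-K}^K|\delta|\,du\,dt\\
\le2K\kappa+4\kappa\Lambda_1+Tr+\sqrt{32Tr\Lambda_1}+32\int_{|u|\ge K}\Lambda(E)\,d\m .
\end{multline*}
Let $\kappa\to0$, then $L\to\infty$, then $K\to\infty$. The left side increases with $K$, so $\delta\to0$ in $L^1_{\rm loc}(du\,dt)$.

Next, with $O=[u-\e,u+\e]\setminus\{u\}$,
\[
|\delta_\pm(t,u)|\le\frac1\e\int_O|\delta_t(u')|\,du'+\Big(\int_O(D\delta_t)^2dW\Big)^{1/2}\Big(\int_OdW\Big)^{1/2}.
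\]
The last factor decreases to $0$ with $\e$ for every $u$. By the bound on $D\delta$, we get $\delta_\pm\to0$ in $L^1_{\rm loc}(\m)$. Dominated convergence and \eqref{cost} now give $I(h^k)\to I(h)$ and $\mc N(b)\to0$. By \eqref{young}, $g^k-g=a+b\to0$ in $L^1_{\rm loc}(\m)$.

Identity \eqref{weak} holds for every regular path. Hence $\int G\,(h^k_t-h_t)\,dW\to0$ uniformly in $t$, for all $G\in C_c^\infty(\RR)$. Heights are $1$-Lipschitz and $dW$ has full support, so $h^k\to h$ locally uniformly.
\end{proof}

\section{Exclusion process with perturbed clocks}

All statements from now on remain valid when $N$ runs along a subsequence. We first draw two consequences of (H2). Let $\omega_N(K,\e)$ be the sum of $w_xw_y$ over $|x|,|y|\le KN$ with $0<|x-y|\le\e N$.

\begin{lemma}\label{env}
We have $\lim_{\e\to0}\limsup_N\omega_N(K,\e)=0$. If $f(u,w)$ is continuous and vanishes for $|u|>K$, then $\sum_xw_xf(x/N,w_x)\to\int f(u,w(u))\,dW$.
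\end{lemma}

\begin{proof}
Fix $\kappa>0$. Remove from $dW$ its finitely many atoms in $[-K,K]$ larger than $\kappa$, and from $dW_N$ the corresponding atoms given by (H2). The remainders still converge vaguely. So, for $\e$ small and $N$ large, the remainder of $dW_N$ gives mass at most $2\kappa$ to each subinterval of $[-K,K]$ of length $2\e$, and the removed atoms are more than $\e$ apart. Hence $\omega_N(K,\e)\le4\kappa\sum_{|x|\le KN}w_x\le C\kappa$.

For the second claim, the terms of the removed atoms converge. In the others, replace $f(u,w)$ by $f(u,0)$. The error vanishes with $\kappa$, and vague convergence applies.
\end{proof}

\subsection{Entropy and martingales}
Enlarge the probability space of $\PP_N$ by an independent family of i.i.d.\ Bernoulli$(1/2)$ variables indexed by $\ZZ$. For a probability $Q$ on this space, let $S(Q)$ be $N^{-1}$ times its relative entropy with respect to $\PP_N$. For $X$ bounded below,
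\begin{equation}\label{ent}
\EE_Q[X]\le S(Q)+N^{-1}\log\EE_N[e^{NX}],
\end{equation}
with equality if $X$ is bounded and $dQ\propto e^{NX}d\PP_N$ \cite[Proposition 1.4.2]{DE}. Call a sequence $Q_N$ \emph{admissible} if $A:=1+\sup_NS(Q_N)$ is finite. In the rest of this section $Q_N$ is admissible, and the initial configurations are deterministic and arbitrary.

Let $p_x=\eta(x-1)(1-\eta(x))$ and $q_x=\eta(x)(1-\eta(x-1))$. Given functions $E_x$ continuous in time, only finitely many of them nonzero, set
\begin{align*}
M_t(E)&=\sum_x\int_0^tE_x(s)\Big\{\frac{w_x}N\,dJ_s(x)-[\eta_s(x-1)-\eta_s(x)]\,ds\Big\},\\
R_t(E)&=\sum_xw_x\int_0^t\{p_x\Phi_{w_x}(E_x)+q_x\Phi_{w_x}(-E_x)\}\,ds .
\end{align*}
The current $J(x)$ jumps by $+1$ at rate $Np_x/w_x$ and by $-1$ at rate $Nq_x/w_x$. So $\exp N\{M_t(E)-R_t(E)\}$ is a $\PP_N$-martingale of mean one. Apply this to $\pm\lambda E$, and use \eqref{ent} and $e^{|s|}\le e^s+e^{-s}$. For $E$ constant in time and $\lambda>0$, we get
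\begin{equation}\label{mart}
\EE_{Q_N}|M_t(E)|\le\frac A\lambda+\lambda T\sum_xw_xE_x^2\,e^{\lambda w_x|E_x|}.
\end{equation}

\subsection{Tightness}

\begin{lemma}\label{tight}
The laws of $h^N$ under $Q_N$ are tight, and their limit points are carried by continuous paths. Moreover, $\limsup_N\max_{|x|\le KN}\EE_{Q_N}|J_T(x)|/N<\infty$ for every $K$.
\end{lemma}

\begin{proof}
Fix $u$ and $\e$. Take a smooth $G\ge0$, $G\not\equiv0$, supported in $[u-\e,u+\e]$, and let $M_t=M_t(E)$ with $E_x=G(x/N)$. A summation by parts gives
\[
\int G\,(h^N_s-h^N_t)\,dW_N=M_t-M_s+\int_s^t\!\!\int G'\rho^N .
\]
Since $\int G\,dW_N\to\int G\,dW>0$, for $N$ large
\[
|h^N_t(u)-h^N_s(u)|\le2\e+C(G)\{|M_t-M_s|+|t-s|\}.
\]
With \eqref{mart} and the Lipschitz property, this proves the last assertion. By Doob's inequality for the exponential martingale, for all $\lambda,\kappa>0$,
\[
\PP_N\Big[\sup_{s\le t\le s+\tau}|M_t-M_s|>\kappa\Big]\le2e^{-N\{\lambda\kappa-C(\lambda,G)\tau\}}.
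\]
Let $\mc B$ be the union of these events over $s\in\tau\ZZ\cap[0,T]$. Given $c>0$, we have $\PP_N[\mc B]\le e^{-cN}$ for $\tau$ small and $N$ large. Then \eqref{ent} with $X=c\mathbf 1_{\mc B}$ gives $Q_N[\mc B]\le A/c$. Thus $h^N$ is asymptotically equicontinuous in probability on compact subsets of $[0,T]\times\RR$. As $h^N_0(0)=0$, the lemma follows.
\end{proof}

\subsection{Sparse configurations}

\begin{lemma}\label{sparse}
Let $\zeta_t$ start from configurations associated to the profile $0$. For every $K$,
\[
\sup_{t\le T}\EE_{Q_N}\Big[\frac1N\sum_{|x|\le KN}\zeta_t(x)\Big]\to0,\qquad\max_{|y|\le KN}\EE_{Q_N}\Big[\int_0^T\zeta_t(y)\,dt\Big]\to0 .
\]
\end{lemma}

\begin{proof}
Build the cutoff $\theta$ with $dW_N$ in place of $dW$, and call $r_N$ the corresponding value of $r$. By (H1), $\limsup_Nr_N\to0$ as $L\to\infty$. Let $\theta_x=\theta(x/N)$ and $E_x=(\theta_x-\theta_{x-1})/w_x$. Conservation of particles gives
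\[
\frac1N\sum_x\theta_x\{\zeta_t(x)-\zeta_0(x)\}=M_t(E)+\int_0^t\sum_xE_x\{\zeta_s(x-1)-\zeta_s(x)\}\,ds .
\]
By \eqref{cut} and \eqref{mart}, the expectation of the right side is at most $A/\lambda+T(\lambda e^\lambda+1)r_N$. Let $N$, $L$ and $\lambda$ tend to infinity, in this order, to get the first claim.

For the second, let $0<\e<1$, $n=\lfloor\e N\rfloor$ and $\kappa=\omega_N(K+1,2\e)^{1/2}$. Consider the $n-1$ bonds immediately to the left of the site $y$, and the $n-1$ bonds immediately to its right. The product of their total resistances is at most $\kappa^2$. So one group has total resistance at most $\kappa$. Say it is the right one, the other case being symmetric. Take $E_x=1-(x-y)/n$ for $y<x<y+n$, and $E_x=0$ otherwise. Then
\[
\int_0^T\Big\{\zeta_t(y)-\frac1n\sum_{x=y}^{y+n-1}\zeta_t(x)\Big\}dt=\sum_xw_xE_x\frac{J_T(x)}N-M_T(E).
\]
By the first claim, Lemma \ref{tight} and \eqref{mart}, uniformly in $y$,
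\[
\EE_{Q_N}\int_0^T\zeta_t(y)\,dt\le o_N(1)+C\kappa+A/\lambda+\lambda T\kappa e^{\lambda\kappa}.
\]
Let $N\to\infty$, $\e\to0$ and $\lambda\to\infty$, and use Lemma \ref{env}.
\end{proof}

\subsection{Replacement by one-sided averages}
With $n=\lfloor\e N\rfloor$, let $\eta^-(x)$ and $\eta^+(x)$ be the averages of $\eta$ over $\{x-n,\dots,x-1\}$ and $\{x,\dots,x+n-1\}$.

\begin{lemma}\label{repl}
Let $G_x=G^N_x(t)$ be deterministic, continuous in $t$, and bounded by $1$. Put
\[
V_t(\eta)=\sum_{|x|\le KN}w_xG_x(t)\,\{p_x-\eta^-(x)(1-\eta^+(x))\}.
\]
Then $\lim_{\e\to0}\limsup_N\EE_{Q_N}\big|\int_0^TV_t(\eta_t)\,dt\big|=0$.
\end{lemma}

Applied to $1-\eta$, the lemma also replaces $q_x$ by $\eta^+(x)(1-\eta^-(x))$.

\begin{proof}
The expression in braces equals
\[
(1-\eta(x))\{\eta(x-1)-\eta^-(x)\}+\eta^-(x)\{\eta^+(x)-\eta(x)\}.
\]
Expand both differences as telescopic sums. The first involves only bonds $y<x$ and the second only bonds $y>x$. The bond $x$, which may be slow, is never used. Hence $V_t=\sum_yU_y\,\{\eta(y)-\eta(y-1)\}$, where $U_y\circ\sigma^y=U_y$ and
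\[
|U_y|\le a_y:=\sum_{|x|\le KN,\ 0<|x-y|<n}w_x,\qquad\sum_yw_ya_y^2\le C\,\omega_N(K+1,\e).
\]

Suppose first that the process starts from the Bernoulli$(1/2)$ product measure $\nu$. For a stationary reversible finite chain with generator $\mathbb L$, the Feynman--Kac bound \cite[Appendix 1, Lemma 7.2]{KL} states that $\log\EE\exp\int_0^TV_t\,dt$ is at most the time integral of the top eigenvalue of $\mathbb L+V_t$. Here the Dirichlet form is $\sum_yN(2w_y)^{-1}\|f\circ\sigma^y-f\|^2$, with norms in $L^2(\nu)$. For $\|f\|=1$, the change of variables $\eta\mapsto\sigma^y\eta$ gives $|\nu(V_tf^2)|\le\sum_ya_y\|f\circ\sigma^y-f\|$. Therefore, for all real $\lambda$,
\begin{equation}\label{FK}
\frac1N\log\EE_\nu\exp\Big\{\lambda N\int_0^TV_t(\eta_t)\,dt\Big\}\le\frac{T\lambda^2}2\sum_yw_ya_y^2 .
\end{equation}
To justify this on $\ZZ$, suppress the clocks outside a large box and let the box grow. By (H0) the time integral is eventually unchanged, and it is bounded.

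Now let $\eta'_0$ agree with $\eta_0$ on $|x|\le LN$ and with the auxiliary Bernoulli variables elsewhere. Its law under $\PP_N$ has density at most $2^{2LN+1}$ with respect to $\nu$. By \eqref{ent} and \eqref{FK}, for $\lambda>0$,
\[
\EE_{Q_N}\Big|\int_0^TV_t(\eta'_t)\,dt\Big|\le\frac{A+3L}\lambda+C\lambda\,\omega_N(K+1,\e).
\]
By Lemma \ref{env}, the conclusion holds for $\eta'$, for each $L$.

Finally, $|\eta_t-\eta'_t|\le\zeta_t$, where $\zeta_0=\mathbf 1_{|x|>LN}$. So, for all $\e<1$,
\[
\EE_{Q_N}\int_0^T|V_t(\eta_t)-V_t(\eta'_t)|\,dt\le C\max_{|y|\le(K+1)N}\EE_{Q_N}\int_0^T\zeta_t(y)\,dt .
\]
By Lemma \ref{sparse}, the right side vanishes along any sequence on which both $N$ and $L$ diverge. Hence its upper limit in $N$ tends to $0$ as $L\to\infty$.
\end{proof}

\section{Large deviations}

We show that $I(h)$ is the least entropy needed to make $h$ the typical path. For a test field $E$, take $E_x(t)=E(t,x/N)$ and let $\mc J^N_E=M_T(E)-R_T(E)$.

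\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $Q_N$ be admissible, and suppose that the law of $h^N$ under $Q_N$ converges to $\mathbf Q$. Then $\int I\,d\mathbf Q\le\liminf_NS(Q_N)$. Moreover, $\mc J^N_E$ converges in law to $\mc J_E(h)$, jointly for finitely many test fields.
\end{proposition}

\begin{proof}
By Lemma \ref{tight}, $\mathbf Q$ is carried by continuous paths. Skorohod convergence to such a path is locally uniform. Integration by parts shows that $M_T(E)$ equals $\ell_E(h^N)$ computed with $dW_N$ in place of $dW$. So $M_T(E)$ converges in law to $\ell_E(h)$, jointly with $h^N$.

Let $E^1=0,E^2,\dots$ be the countable family mentioned after Lemma \ref{reg}. Since $\EE_Ne^{N\mc J^N_E}=1$, inequality \eqref{ent} gives
\begin{equation}\label{max}
\EE_{Q_N}\Big[\max_{i\le k}\mc J^N_{E^i}\Big]\le S(Q_N)+\frac{\log k}N,
\end{equation}
and the maximum is nonnegative. Now $R_T(E)\le\sum_xw_x\int_0^T\Phi_{w_x}(|E_x|)\,dt$, which converges to $\int\Phi_w(|E|)\,d\m$ by Lemma \ref{env}. Fatou's lemma in $N$ and monotone convergence in $k$ give $\int I_0\,d\mathbf Q<\infty$. By Lemma \ref{reg}(ii), $\mathbf Q$ is carried by regular paths.

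The coefficients $\Phi_{w_x}(\pm E_x)$ are uniformly bounded. By Lemma \ref{repl} we may therefore replace $\eta(x-1)$ and $\eta(x)$ in $R_T(E)$ by $\eta^-(x)$ and $\eta^+(x)$. Up to $O(1/n)$, these are the quotients $\rho^\e_\pm=\pm\e^{-1}\{h(u\pm\e)-h(u)\}$ of $h^N$ at $u=x/N$. By Lemma \ref{env}, the resulting expression converges in law to $\int\Gamma(\rho^\e,E)\,d\m$, jointly with $h^N$. On regular paths this tends to $\int\Gamma(\rho,E)\,d\m$ as $\e\to0$. This proves the second assertion.

Return to \eqref{max} and let $N\to\infty$, then $k\to\infty$. The first assertion follows from Lemma \ref{reg}(i).
\end{proof}

\begin{corollary}\label{zero}
If $Q_N$ is admissible and the initial configurations are associated to the profile $0$, then $h^N\to0$ in $Q_N$-probability.
\end{corollary}

\begin{proof}
By Lemmas \ref{tight} and \ref{sparse} and Proposition \ref{upper}, limit points are carried by paths with $\rho=0$ and $I<\infty$. For these $p=q=0$, which forces $g=0$. Hence $j=0$ and $h_t=h_0=0$.
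\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Let $\eta^N$ be associated to $\rho_0$ and let $I(h|\rho_0)<\infty$. There is an admissible sequence $Q_N$ such that $h^N\to h$ in $Q_N$-probability and $\limsup_NS(Q_N)\le I(h)$.
\end{proposition}

\begin{proof}
\emph{Step 1: test fields.} Given a test field $E$, let $dQ_N=e^{N\mc J^N_E}d\PP_N$. Since $2\mc J^N_E\le\mc J^N_{2E}+C$, we have $\EE_{Q_N}e^{N\mc J^N_E}\le e^{CN}$. Also $\EE_{Q_N}e^{-N\mc J^N_E}=1$. So the variables $\mc J^N_E$ are uniformly integrable under $Q_N$, and $S(Q_N)=\EE_{Q_N}\mc J^N_E$ is bounded.

Along a subsequence on which the law of $h^N$ converges to $\mathbf Q$, Proposition \ref{upper} gives
\[
\int I\,d\mathbf Q\le\lim_NS(Q_N)=\int\mc J_E\,d\mathbf Q .
\]
On the other hand $I-\mc J_E=\int\{\mc L(\rho,g)-gE+\Gamma(\rho,E)\}\,d\m$. The integrand is nonnegative, and vanishes only if $g=B(\rho,E)$. So $\mathbf Q$ is carried by paths driven by $E$ with initial density $\rho_0$. By Lemma \ref{stab} there is exactly one such path, which we call $h^E$. Hence $h^N\to h^E$ in $Q_N$-probability and $S(Q_N)\to I(h^E)$.

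\emph{Step 2: paths with $\e\le\rho\le1-\e$.} Here $p,q\ge\e^2$, so $B(\rho,\cdot)$ is an increasing bijection of $\RR$. Thus $h$ is driven by some Borel function $E$, and \eqref{cost} gives $\int\Lambda(E)\,d\m\le\e^{-2}I(h)$. Cut $E$ off to $\{|E|\le k,|u|\le k\}$, and approximate the result boundedly by smooth functions. This yields test fields $E^k$ with $E^k\to E$ a.e.\ and $\Lambda(E^k)\to\Lambda(E)$ in $L^1(\m)$. By Lemma \ref{stab}, $h^{E^k}\to h$ and $I(h^{E^k})\to I(h)$. Step 1 and a diagonal argument give $Q_N$.

\emph{Step 3: general paths.} For $k\ge3$, let $c=1-2/k$ and $h^k_t(u)=c\,h_t(u)+u/k$. This path is regular, with $\rho^k=c\rho+1/k\in[1/k,1-1/k]$ and $g^k=cg$. As $\rho_-+(1-\rho_+)\ge2p$,
\[
p^k=\Big(c\rho_-+\frac1k\Big)\Big(c(1-\rho_+)+\frac1k\Big)\ge c^2p+\frac{2cp}k=cp .
\]
Likewise $q^k\ge cq$. Hence $\mc L(\rho^k,g^k)\le c\,\mc L(\rho,g)$ and $I(h^k)\le I(h)$.

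The path $h^k$ has a different initial density, so we modify the configuration. On each half-line, rank the particles of $\eta^N$ by their distance to the origin, and rank the holes in the same way. Flip those whose rank is a multiple of $k$, and call the result $\eta^{N,k}$. It is associated to $\rho_0-\rho_0/k+(1-\rho_0)/k=\rho^k_0$. For every $K$, it differs from $\eta^N$ at no more than $(2KN+1)/k$ sites of $[-KN,KN]$.

Apply Step 2 to $\eta^{N,k}$ and $h^k$. A diagonal argument gives $k_N\to\infty$ and an admissible sequence $Q_N$ with $\limsup_NS(Q_N)\le I(h)$, under which the height started from $\tilde\eta^N=\eta^{N,k_N}$ converges to $h$.

The measure $Q_N$ is a law for the clocks, so we may also run it from $\eta^N$. For given clocks, the height $h^N[\eta]$ is linear in the initial configuration $\eta$. Hence
\[
h^N[\eta^N]-h^N[\tilde\eta^N]=h^N[(\eta^N-\tilde\eta^N)\vee0]-h^N[(\tilde\eta^N-\eta^N)\vee0].
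\]
Both configurations on the right are associated to the profile $0$. By Corollary \ref{zero}, the right side vanishes in $Q_N$-probability.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $h^{(k)}$ be paths with $I(h^{(k)})\le c$. Every initial height $h_0$ has associated configurations, for instance $\eta(x)=\lfloor Nh_0((x+1)/N)\rfloor-\lfloor Nh_0(x/N)\rfloor$. By Proposition \ref{lower}, there are $N_k\uparrow\infty$, initial configurations and measures $Q_{N_k}$ with $S(Q_{N_k})\le c+1/k$, under which $h^{N_k}$ is within distance $1/k$ of $h^{(k)}$ with probability at least $1-1/k$. By Lemma \ref{tight}, a subsequence of the Dirac masses at $h^{(k)}$ converges. Its limit must be a Dirac mass, say at $h$. By Proposition \ref{upper}, $I(h)\le c$. So the level sets of $I$ are compact.

Let $\varphi:\mc D\to\RR$ be bounded and continuous. By \eqref{ent},
\[
-N^{-1}\log\EE_N[e^{-N\varphi(h^N)}]=\min_Q\{\EE_Q[\varphi(h^N)]+S(Q)\}.
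\]
The minimizers have $S\le2\|\varphi\|_\infty$, so they form an admissible sequence. Lemma \ref{tight} and Proposition \ref{upper} bound the lower limit from below, and Proposition \ref{lower} bounds the upper limit from above. We obtain
\begin{equation}\label{laplace}
\lim_{N\to\infty}-N^{-1}\log\EE_N[e^{-N\varphi(h^N)}]=\inf_h\{\varphi(h)+I(h|\rho_0)\}.
\end{equation}
On a Polish space, this identity for all bounded continuous $\varphi$, together with compact level sets, implies the large deviation principle \cite[Theorem 1.2.3]{DE}. \qed

\subsection{Hydrodynamic limit and tagged particle}

\begin{proof}[Proof of Corollary \ref{lln}]
The zeros of $I$ are the paths driven by $E=0$. Existence and uniqueness of $\bar h$ were shown in Step 1 above. The event in the corollary corresponds to a closed subset of $\mc D$ which does not contain $\bar h$. By compactness of the level sets, the infimum of $I(\cdot|\rho_0)$ on it is positive. Take $c>0$ below this infimum.

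For some $U$ and all large $N$, the event has probability at most $e^{-cN}$ from every configuration with $h^N_0\in U$. Otherwise, a subsequence of configurations associated to $\rho_0$ would violate the upper bound. Now integrate with respect to $\mu_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tag}]
Particles keep their order, so $h^N_t(X^N_t/N)=0$ for all $t$. If $X^N_t/N\notin(a,b)$, then $h^N_t(a)\ge0$ or $h^N_t(b)\le0$. Apply Corollary \ref{lln}.
\end{proof}

\subsection{Random initial states and environments}

\begin{proof}[Proof of Corollary \ref{init}]
Call $\phi_N(\eta)$ the expression under the limit in \eqref{laplace}, and $\phi(h_0)$ the right side. Initial heights lie in a compact set, each point of which is a limit of microscopic heights. Moreover, \eqref{laplace} holds along every subsequence on which $h^N_0$ converges. Hence $\phi$ is continuous and $\sup_\eta|\phi_N(\eta)-\phi(h^N_0)|\to0$. Varadhan's lemma for $\mu_N$ then gives \eqref{laplace} under $\PP_{\mu_N}$, with rate function $I_{\rm in}+I$. This function has compact level sets, and we conclude as above.
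\end{proof}

\begin{proof}[Proof of Corollary \ref{iid}]
Here $w_x=1/(b_N\xi_{x-1})$, and (H0) holds almost surely. By the stable invariance principle \cite{Sk}, the partial sum process of the $w_x$ converges in law to $W$ in the $J_1$ topology. Use Skorohod's representation to make this convergence almost sure. Convergence in $J_1$ implies (H1) and (H2), so \eqref{laplace} holds almost surely on the new space.
\end{proof}

\subsection{The torus}\label{torus}
Theorem \ref{main} also holds on $\ZZ/N\ZZ$. Take $dW$ of period $1$, and resistances, clocks and configurations of period $N$. Restrict $\mc D$ to paths for which $\rho_0$ and $h_t-h_0$ are periodic. Use periodic test fields, and take all sums and integrals over one period.

The proof needs four changes. First, take $\theta\equiv1$, so that all terms in $D\theta$ disappear. Second, only the first claim of Lemma \ref{sparse} is needed, and it is conservation of mass. Third, in Lemma \ref{repl} take $\eta'=\eta$, whose initial law has density at most $2^N$ with respect to $\nu$. Fourth, in Step 3 of Proposition \ref{lower}, rank particles and holes within one period.

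For a single slow bond, this gives a full large deviation principle for the model of \cite{FN}, with no uniqueness assumption and no restriction to smooth paths.

\begin{thebibliography}{99}

\bibitem{BDGJL} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, Large deviations of the empirical current in interacting particle systems. Theory Probab. Appl. 51 (2007).

\bibitem{BLM} L. Bertini, C. Landim, M. Mourragui, Dynamical large deviations for the boundary driven weakly asymmetric exclusion process. Ann. Probab. 37 (2009).

\bibitem{CFS} A. Chiarini, S. Floreani, F. Sau, From quenched invariance principle to semigroup convergence with applications to exclusion processes. arXiv:2303.04127.

\bibitem{CM} M. G. Crandall, A. Majda, Monotone difference approximations for scalar conservation laws. Math. Comp. 34 (1980).

\bibitem{DE} P. Dupuis, R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

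\bibitem{F} A. Faggionato, Bulk diffusion of 1D exclusion process with bond disorder. Markov Process. Related Fields 13 (2007).

\bibitem{FJL} A. Faggionato, M. Jara, C. Landim, Hydrodynamic behavior of 1D subdiffusive exclusion processes with random conductances. Probab. Theory Related Fields 144 (2009). Numbering as in arXiv:0709.0306.

\bibitem{FSV} J. Farfan, A. B. Simas, F. J. Valentim, Equilibrium fluctuations for gradient exclusion processes with conductances in random environments. arXiv:0911.4394.

\bibitem{FG} B. Fehrman, B. Gess, Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift. Invent. Math. 234 (2023).

\bibitem{FGH} B. Fehrman, B. Gess, D. Heydecker, Matching large deviation bounds of the zero-range process in the whole space. arXiv:2507.23452.

\bibitem{FGLN} T. Franco, P. Gon\c calves, C. Landim, A. Neumann, Dynamical large deviations for the boundary driven symmetric exclusion process with Robin boundary conditions. arXiv:2203.14417.

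\bibitem{FL} T. Franco, C. Landim, Hydrodynamic limit of gradient exclusion processes with conductances. Arch. Ration. Mech. Anal. 195 (2010).

\bibitem{FN} T. Franco, A. Neumann, Large deviations for the exclusion process with a slow bond. Ann. Appl. Probab. 27 (2017), 3547--3587.

\bibitem{JL} M. Jara, C. Landim, Quenched nonequilibrium central limit theorem for a tagged particle in the exclusion process with bond disorder. Ann. Inst. H. Poincar\'e Probab. Statist. 44 (2008).

\bibitem{KL} C. Kipnis, C. Landim, \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{KOV} C. Kipnis, S. Olla, S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes. Comm. Pure Appl. Math. 42 (1989).

\bibitem{M} M. Mariani, A $\Gamma$-convergence approach to large deviations. Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018).

\bibitem{SJSS} S. Saha, S. Jangid, K. Sharma, T. Sadhu, Effect of slow bonds on current fluctuations in the symmetric simple exclusion process. arXiv:2605.26069.

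\bibitem{SV} S. Sethuraman, S. R. S. Varadhan, Large deviations for the current and tagged particle in 1D nearest-neighbor symmetric simple exclusion. Ann. Probab. 41 (2013).

\bibitem{Sk} A. V. Skorohod, Limit theorems for stochastic processes with independent increments. Theory Probab. Appl. 2 (1957).

\bibitem{V} F. J. Valentim, Hydrodynamic limit of a $d$-dimensional exclusion process with conductances. Ann. Inst. H. Poincar\'e Probab. Statist. 48 (2012), 188--211.

\end{thebibliography}

\end{document}
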